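\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ind}{\mathbf{1}}

\title{The Spherical Ensemble from a Single Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krishnapur proved that if $A$ and $B$ are independent complex Gaussian
matrices, then the zeros of $\det(zA-B)$ form a determinantal point
process on the sphere. We give a short, self-contained proof that uses
no matrix decomposition and no induction on the size of the matrices.
A change of variables in the first column of $B$ gives the law of one
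zero given the others, and exchangeability then determines the joint
law.
\end{abstract}

\section{Introduction}

\subsection{Introductory remarks}

Krishnapur's thesis \cite{thesis} brings random matrices and random
analytic functions together by studying the points where a random
matrix-valued function is singular. Its central exact result, proved in
Chapter~5 there and restated as Theorem~\ref{thm:main} below, concerns
the function $zA-B$ with Gaussian $n\times n$ coefficients. The
singular points, now called the spherical ensemble, have joint density
proportional to
\begin{equation}\label{eq:density}
 \prod_{i<j}|z_i-z_j|^2\;\prod_{k=1}^n\frac1{(1+|z_k|^2)^{n+1}}.
\end{equation}

The usual way to obtain such a formula is to make all $n$ eigenvalues
into coordinates at once, by triangularizing. Most of the work then
goes into the Jacobian of the triangularization. That work can be
avoided.

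\medskip
\noindent\emph{Since the zeros are exchangeable, it is enough to know
how their joint law depends on one of them. This dependence can be read
off from a single column of the matrix. The distribution of the other
$n-1$ zeros never has to be computed.}
\medskip

The paper is arranged as follows.
\begin{itemize}
\item The rest of this section fixes terminology and recalls the change
of variables formula.
\item Section~\ref{sec:known} describes the earlier proofs and the
sources of the ideas used here.
\item Section~\ref{sec:sphere} contains the theorem and its proof.
\end{itemize}

\subsection{Basic notions and definitions}

We write $m$ for Lebesgue measure in any dimension, and $\|\cdot\|^2$
for the sum of the squared moduli of the entries of a vector or matrix.

\medskip
\noindent\textbf{Correlation functions:} If $n$ random points of $\C$,
listed in uniformly random order, have a joint density, then their
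$k$-point correlation function $\rho_k$ is $n!/(n-k)!$ times the density
of the first $k$ of them. It is zero for $k>n$. The points form a
\textbf{determinantal process} with kernel $\K$ if
$\rho_k(z_1,\dots,z_k)=\det(\K(z_i,z_j))_{i,j\le k}$ for all $k$.

\medskip
\noindent\textbf{Complex Gaussians:} A \textbf{standard Gaussian} vector
or matrix has independent entries, each with density
$\pi^{-1}e^{-|z|^2}$ on $\C$. For a standard Gaussian $\xi\in\C^n$ and
$s\ge0$,
\begin{equation}\label{eq:laplace}
 \E\big[e^{-s\|\xi\|^2}\big]=(1+s)^{-n}.
\end{equation}

\medskip
\noindent\textbf{Change of variables:} If $\Phi:\C^n\to\C^n$ is
holomorphic, with complex Jacobian matrix $D\Phi$, and $g\ge0$ is Borel,
then
\begin{equation}\label{eq:cov}
 \int_{\C^n}\;\sum_{y:\,\Phi(y)=b}g(y)\;dm(b)
 =\int_{\C^n}g(y)\,|\det D\Phi(y)|^2\,dm(y).
\end{equation}
This is the ordinary change of variables formula for a map that need not
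be injective \cite[Section~3.3]{EG}. The real Jacobian of $\Phi$ is
$|\det D\Phi|^2$.

\section{The spherical ensemble: Known proofs}\label{sec:known}

The model for \eqref{eq:density} is Ginibre's formula \cite{Gin} for the
eigenvalues of a single Gaussian matrix. There are three standard
derivations of \eqref{eq:density}.
\begin{itemize}
\item Krishnapur \cite{thesis,Kri} applies the Schur decomposition to
$A^{-1}B$ and quotes its Jacobian. This shows that the density is
$\prod_{i<j}|z_i-z_j|^2$ times a function of the moduli. He identifies
that function using invariance under rotations of the sphere.
\item Hough, Krishnapur, Peres and Vir\'ag \cite{HKPV} (see also
Forrester and Krishnapur \cite{FK}) find the density of the matrix
$A^{-1}B$, use the same Jacobian, and integrate out the triangular part
by a recursion.
\item Adhikari, Reddy, Reddy and Saha \cite{ARRS}, in a more general
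theorem on products, triangularize $A$ and $B$ simultaneously. The final
integration is then easy, and the work lies in the Jacobian of the
generalized Schur decomposition.
\end{itemize}
Each of these rests on a change of variables in $n^2$ or $2n^2$ complex
dimensions, with unitary matrices among the new coordinates. We replace
it by a quadratic map from $\C^n$ to $\C^n$, whose Jacobian is
identified by one column operation.

Integrating over a single eigenvalue and its eigenvector is not new.
Edelman, Kostlan and Shub \cite{EKS} did this to count real eigenvalues.
Together with unitary invariance, it is a basic tool in the study of
condition numbers \cite{ABBCS,AB}. Formula \eqref{eq:rice} below is a
Kac--Rice formula for an eigenpair, close to the one that Fyodorov
\cite{Fyo} uses for one-point intensities. Peres and Vir\'ag \cite{PV}
used the fact that conditioning a Gaussian function to vanish at a point
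can simply split off a deterministic factor, and \eqref{eq:split} is of
this type. Finally, Lemma~\ref{lem:sym} is a case of the familiar
principle that one-site conditional laws determine a joint law; see
Brook \cite{Bro}. Our contribution is to combine these ideas so that one
eigenpair gives the entire joint density. We have not seen this argument
elsewhere. No result from these papers is assumed below.

\section{Singular points of $zA-B$}\label{sec:sphere}

\begin{theorem}[Krishnapur (2006) \cite{thesis}]\label{thm:main}
Let $n\ge1$, and let $A,B$ be independent standard Gaussian $n\times n$
matrices. The zeros of $\det(zA-B)$, in uniformly random order, have
density proportional to \eqref{eq:density}. They form a determinantal
process whose kernel with respect to Lebesgue measure is
\[
 \K(z,w)=\frac n\pi\,
 \frac{(1+z\bar w)^{n-1}}{(1+|z|^2)^{\frac{n+1}2}(1+|w|^2)^{\frac{n+1}2}}.
\]
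\end{theorem}

We first record why one zero is enough.

\begin{lemma}\label{lem:sym}
Let $Z$ be an exchangeable random vector in $\C^n$ whose coordinates are
almost surely distinct, and let $\omega:\C\to(0,\infty)$ be continuous.
Suppose that, for some finite measure $\nu$ on $\C^{n-1}$, the law of
$Z$ is
\begin{equation}\label{eq:onesite}
 \omega(z_1)\prod_{j=2}^n|z_1-z_j|^2\;dm(z_1)\,d\nu(z_2,\dots,z_n).
\end{equation}
Then $Z$ has density proportional to
$h_n(z_1,\dots,z_n)=\prod_{i<j}|z_i-z_j|^2\prod_k\omega(z_k)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
The measure $\lambda(S)=\E[\ind_{\{Z\in S\}}/h_n(Z)]$ is invariant under
permutations of the coordinates. By \eqref{eq:onesite} it equals
$m\otimes\nu'$, where $\nu'$ is $\nu/h_{n-1}$ restricted to
$\{h_{n-1}>0\}$. Hence, for Borel sets $E_k\subset\C$ and any unit
square $Q$,
\[
 \lambda(E_1\times E_2\times\dots\times E_n)
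 =m(E_1)\,\lambda(Q\times E_2\times\dots\times E_n).
\]
By symmetry the same holds in every coordinate. Using it once in each,
with disjoint closed unit squares $Q_1,\dots,Q_n$, we get
\[
 \lambda(E_1\times\dots\times E_n)
 =m(E_1)\cdots m(E_n)\,\lambda(Q_1\times\dots\times Q_n).
\]
The last factor is finite, since $h_n$ has a positive minimum on
$Q_1\times\dots\times Q_n$. So $\lambda$ is a multiple of Lebesgue
measure, and the law of $Z$ is $h_n\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p(w)=\det(wA-B)$, and separate the first columns by writing
$A=[a\mid A']$ and $B=[b\mid B']$. For $x\in\C^{n-1}$, let $v$ denote
the column vector $(1,x)$. (If $n=1$, then $A'$, $B'$ and $x$ are empty,
and integrals over $x$ are omitted.)

Almost surely, $p$ has $n$ distinct zeros, and none of them is a zero of
the minor obtained by deleting the first row and column of $wA-B$.
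Indeed, this fails only where a polynomial in the entries vanishes,
namely $\det A$ times a discriminant times a resultant. That polynomial
is nonzero when $A=I$ and $B$ is the cyclic shift, for then
$p(w)=w^n-1$ and the minor is $w^{n-1}$. Thus, at each zero $z$, the
columns of $zA'-B'$ are linearly independent, and there is exactly one
$x$ with $(zA-B)v=0$.

Let $Z$ be the vector of zeros in uniformly random order, and let
$f\ge0$ be a Borel function on $\C^n$. For a zero $z$ of $p$, write
$f(z;p)$ for the average of $f(z,z_2,\dots,z_n)$ over all orderings
$z_2,\dots,z_n$ of the remaining zeros. Then
\[
 n\,\E[f(Z)]=\E\sum_{z:\,p(z)=0}f(z;p).
\]

\medskip
\noindent\textbf{Solving for one column:} Fix $A$ (invertible) and $B'$.
The equation $(zA-B)v=0$ says that
\[
 b=\Phi(z,x):=za+(zA'-B')x.
\]
So the sum over zeros is a sum over $(z,x)\in\Phi^{-1}(b)$. The Jacobian
matrix of $\Phi$ is $[Av\mid zA'-B']$. When $b=\Phi(z,x)$, adding
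multiples of the other columns of $wA-B$ to the first gives
\begin{equation}\label{eq:factor}
 p(w)=\det[(wA-B)v\mid wA'-B']=(w-z)\det[Av\mid wA'-B'].
\end{equation}
Therefore $\det D\Phi(z,x)=p'(z)$. Apply \eqref{eq:cov} to the Gaussian
integral over $b$, and then average over $A$ and $B'$. This gives
\begin{equation}\label{eq:rice}
 n\,\E[f(Z)]=\int_{\C}\int_{\C^{n-1}}
 \E\Big[\pi^{-n}e^{-\|b\|^2}\,|p'(z)|^2f(z;p)\Big]\,dm(x)\,dm(z),
\end{equation}
where on the right $A,B'$ are independent standard Gaussians and $b$ is
set equal to $\Phi(z,x)$.

\medskip
\noindent\textbf{The Gaussian weight:} Fix $z$ and $x$. The coordinates
of $\Phi(z,x)$ are independent centred complex Gaussians of variance
$s=|z|^2+(1+|z|^2)\|x\|^2$. Since $1+s=(1+|z|^2)(1+\|x\|^2)$, formula
\eqref{eq:laplace} shows that the weight $\pi^{-n}e^{-\|b\|^2}$ in
\eqref{eq:rice} has mean
\begin{equation}\label{eq:kappa}
 \kappa=\pi^{-n}(1+|z|^2)^{-n}(1+\|x\|^2)^{-n}.
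\end{equation}
The entries of $A$ and $B'$ are linear coordinates on the vector space
\[
 L_v=\{(A,B):(zA-B)v=0\}.
\]
Hence the integrand in \eqref{eq:rice} is $\kappa$ times the mean of
$|p'(z)|^2f(z;p)$ under the probability measure on $L_v$ with density
proportional to $e^{-\|A\|^2-\|B\|^2}$.

We find the law of $p$ under this measure. Choose a unitary matrix $U$
of determinant one with first column $v/\|v\|$. The map
$(A,B)\mapsto(AU,BU)$ is a linear isometry of $L_v$ onto $L_{e_1}$ and
does not change $p$. We may therefore take $v=e_1$, the first coordinate
vector. On $L_{e_1}$ we have $b=za$, so the density is proportional to
\[
 \exp\big(-(1+|z|^2)\|a\|^2-\|A'\|^2-\|B'\|^2\big).
\]
That is, $\sqrt{1+|z|^2}\,a$, $A'$ and $B'$ are independent standard
Gaussians. By \eqref{eq:factor}, $p$ has the law of the polynomial
\begin{equation}\label{eq:split}
 w\mapsto\frac{w-z}{\sqrt{1+|z|^2}}\;q(w),
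 \qquad q(w)=\det[\xi\mid wA'-B'],
\end{equation}
with $\xi,A',B'$ independent standard Gaussians. \emph{The law of $q$
depends on neither $z$ nor $x$.}

\medskip
\noindent\textbf{The joint density:} Write
$q(w)=\gamma\prod_{j=2}^n(w-\zeta_j)$, with the $\zeta_j$ in uniformly
random order. The leading coefficient $\gamma=\det[\xi\mid A']$ is
square integrable and almost surely nonzero. Substituting
\eqref{eq:kappa} and \eqref{eq:split} into \eqref{eq:rice} yields
\[
 \E[f(Z)]=c\int_\C
 \E\Big[|\gamma|^2\prod_{j=2}^n|z-\zeta_j|^2\,
 f(z,\zeta_2,\dots,\zeta_n)\Big]\frac{dm(z)}{(1+|z|^2)^{n+1}},
\]
where $c=\frac1{n\pi^n}\int_{\C^{n-1}}(1+\|x\|^2)^{-n}dm(x)<\infty$.
This is \eqref{eq:onesite}, with
\[
 \omega(z)=(1+|z|^2)^{-n-1},\qquad
 \nu(S)=c\,\E\big[|\gamma|^2\ind_{\{(\zeta_2,\dots,\zeta_n)\in S\}}\big].
\]
By Lemma~\ref{lem:sym}, $Z$ has density proportional to
\eqref{eq:density}.

\medskip
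\noindent\textbf{The kernel:} The remaining step is classical. The
functions
\[
 \varphi_k(z)=\sqrt{\frac n\pi\binom{n-1}k}\;
 \frac{z^k}{(1+|z|^2)^{\frac{n+1}2}},\qquad 0\le k\le n-1,
\]
are orthonormal in $L^2(m)$, by polar coordinates and the beta integral,
and $\K(z,w)=\sum_k\varphi_k(z)\overline{\varphi_k(w)}$. Let
$D_k=\det(\K(z_i,z_j))_{i,j\le k}$, with $D_0=1$. By Vandermonde's
formula, $D_n=|\det(\varphi_{j-1}(z_i))|^2$ is proportional to
\eqref{eq:density}. Orthonormality gives $\int\K(u,u)\,dm(u)=n$ and
$\int\K(z,u)\K(u,w)\,dm(u)=\K(z,w)$. Expanding $D_k$ along its last
column, we therefore find
\[
 \int_\C D_k\,dm(z_k)=(n-k+1)\,D_{k-1}.
\]
Hence the density of $Z$ is $D_n/n!$, and $\rho_k=D_k$ for $k\le n$. For
$k>n$ both $\rho_k$ and $D_k$ vanish.
\end{proof}

\begin{remark}
The same argument gives Ginibre's formula \cite{Gin}. Take $A=I$ instead
of a random matrix. Then $\Phi(z,x)=zv-B'x$, and \eqref{eq:kappa}
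becomes $\kappa=\pi^{-n}e^{-|z|^2}(1+\|x\|^2)^{-n}$. The isometry
$B\mapsto U^*BU$ preserves $p$ and maps the affine space $\{Bv=zv\}$
onto $\{b=ze_1\}$. There $B'$ is standard Gaussian and
$p(w)=(w-z)\det[e_1\mid wA'-B']$. The second factor does not involve
$z$, so Lemma~\ref{lem:sym} applies with $\omega(z)=e^{-|z|^2}$.
\end{remark}

\end{document}
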